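# Exact and Adaptive Minimax Rates in Binary Markov Gaussian Mixture Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of $\theta\in\mathbb R^d$ from $n$ noisy copies of $\pm\theta$, where the signs form a Markov chain with flip probability $\delta$. For known $\delta$, we determine the local minimax risk up to numerical constants for all parameter values, removing the logarithmic gap of Zhang and Weinberger. As $d\to\infty$, we also find its exact leading constant, except at one critical signal strength when $d\gtrsim\delta n$. We then determine the minimax rate for estimating $\delta$, including its dependence on $\|\theta\|$. Finally, we give a polynomial-time estimator that knows neither $\delta$ nor $\|\theta\|$ and has the optimal adaptive rate. Adaptation is free in probability if and only if $d\gtrsim\log\log n$, and in expectation if and only if $d\gtrsim\log n$. This settles a question of Karagulyan and Ndaoud.

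## 1 Introduction

When the labels of a mixture persist over time, neighboring samples can be pooled and the component means become easier to estimate. Zhang and Weinberger (2022) quantified this effect in the simplest high-dimensional model that exhibits it. Their work leaves open exactly how large the gain is, and how much of it survives when the length of the memory is unknown. This paper addresses both questions.

### 1.1 Problem formulation

Let $S=(S_1,\dots,S_n)$ be a stationary symmetric Markov chain on $\{-1,1\}$ with flip probability $\delta\in[0,1]$. We observe
$$X_i=S_i\theta+Z_i,\qquad i\in[n],\tag{1}$$
where the $Z_i\sim N(0,I_d)$ are independent of each other and of $S$. In matrix form, $X=S\theta^\top+Z$. Write
$$t=\|\theta\|,\qquad u=\theta/t,\qquad \rho=1-2\delta,\qquad \bar\delta=\delta\wedge(1-\delta).$$
The loss is $\mathsf{loss}(\hat\theta,\theta)=\|\hat\theta-\theta\|\wedge\|\hat\theta+\theta\|$, and the local minimax risk is
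$$\mathsf M(n,d,\delta,t)=\inf_{\hat\theta}\sup_{\|\theta\|=t}\mathbb E\,\mathsf{loss}(\hat\theta,\theta).$$
The infimum is over possibly randomized estimators, which may depend on $\delta$ and $t$. Negating every second sample exchanges $\delta$ and $1-\delta$, so a known $\delta$ can be taken to be at most $1/2$.

### 1.2 Known minimax estimation error rates

Define
$$r=\min\Big\{t,\ \sqrt{\frac dn}+\frac1t\sqrt{\frac{\bar\delta d}{n}}\Big\},\qquad \beta=\sqrt{\frac dn}\vee\Big(\frac{\bar\delta d}{n}\Big)^{1/4},\tag{2}$$
with $r=0$ at $t=0$. Up to constants, the minimum is given by its first term when $t\le\beta$ and by its second term when $t\ge\beta$.

The relation $\mathsf M\asymp r$ is classical for $\delta=0$, and is due to Wu and Zhou (2021) for $\delta=1/2$. For $2\le d\le\delta n$, Zhang and Weinberger (2022) proved $\mathsf M\gtrsim r/\sqrt{\log n}$ and proposed a block spectral estimator. Karagulyan and Ndaoud (2024) pointed out an issue in the analysis of that estimator. With a block length that also depends on $t$, they obtained loss $O(r)$ for $t\ge\beta$ with probability $1-Ce^{-cd}$, provided $\delta$ is known.

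For unknown $\delta$, the algorithm of Zhang and Weinberger recovers $r$, up to logarithms, when $d\lesssim\delta^4n$ and $t\gtrsim(d/\delta^2n)^{1/4}$. The procedure of Karagulyan and Ndaoud reaches the worst-case rate $\beta$ up to a logarithm, but not the local rate $r$. They ask whether a fully adaptive procedure can be locally minimax optimal.

### 1.3 Contributions

First, we prove $\mathsf M\asymp r$ for all $n$, $\delta$, $t$ and $d\ge2$ (Theorem 1). We then identify the leading constant (Theorem 2). In the regime $1\ll d\ll\delta n$, in which memory affects the rate,
$$\mathsf M=(1+o(1))\min\{t,\sqrt{d/G}\}\quad\text{uniformly in }t,$$
where $G$ is an effective sample size defined through a scalar model.

Second, we find the minimax rate for estimating $\delta$ when $\theta$ is known (Theorem 3). Its dependence on $t$ was left open by Zhang and Weinberger.

Third, we determine the cost of knowing neither $\delta$ nor $t$ (Theorems 4 and 5). The only effect on the rate is to raise the threshold $\beta$ to
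$$\sqrt{d/n}\vee\big(\bar\delta(d+L)/n\big)^{1/4}.$$
Here $L\asymp\log(n\bar\delta)$ for the expected loss, and $L\asymp\log\log(n\bar\delta)$ for bounds in probability. Above the raised threshold the rate $r$ holds with no logarithmic factor.

### 1.4 Additional related work

Kaddouri and Ndaoud (2026) study label recovery in (1), and estimate $t$ and $\delta$ up to constant factors in the recovery regime. El Latif Kadry, Zhang and Weinberger (2025) treat mean estimation with time-inhomogeneous chains; only the abstract of that paper was available to us. Abraham, Gassiat and Naulet (2023) obtain minimax rates for two-state chains with discrete emissions near the i.i.d. boundary. For independent labels and $d\asymp n$, the Bayes risk is characterized by Miolane (2017).

We borrow several ideas. Pooling before a spectral step is due to Zhang and Weinberger, and the correct pooling length to Karagulyan and Ndaoud. Eliminating $\rho$ through a ratio of autocovariances is a smoothed form of the Yule–Walker method for an autoregression observed in noise. Our choice of scale is in the spirit of Lepski (1990). The lower bounds for adaptation follow the methods of Brown and Low (1996) and Spokoiny (1996). Chen and Özgür (2024) combine Efroimovich's inequality with maximum entropy, as we do in Appendix A.2.

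### 1.5 Notation conventions

For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. The constants $c,C$ and those in $\lesssim,\gtrsim,\asymp$ are numerical unless stated otherwise. For sequences, $a\sim b$ means $a/b\to1$. We write $\mathbb P_0$ for the law of $X$ at $\theta=0$, which does not depend on $\delta$. Standard results are collected in Appendix D and cited as (D1)–(D6).

## 2 Mean estimation for a known flip probability

All of our rate-optimal estimators are built from the lagged covariances
$$\hat\Gamma_h=\frac1{2(n-h)}\sum_{i=1}^{n-h}\big(X_iX_{i+h}^\top+X_{i+h}X_i^\top\big)-\mathbf 1\{h=0\}I_d ,$$
which have mean $\rho^h\theta\theta^\top$. For a scale $k\le1+n/4$ and a sign $\sigma\in\{-1,1\}$, let
$$A_{k,\sigma}=\frac1k\sum_{h=0}^{k-1}\sigma^h\hat\Gamma_h,\qquad B_{k,\sigma}=\frac1{k^2}\sum_{h,h'=0}^{k-1}\sigma^{h+h'}\hat\Gamma_{h+h'}.$$
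With $g_k(x)=\frac1k\sum_{h=0}^{k-1}x^h$, their means are
$$\mathbb EA_{k,\sigma}=g_k(\sigma\rho)\,\theta\theta^\top,\qquad \mathbb EB_{k,\sigma}=g_k(\sigma\rho)^2\,\theta\theta^\top.\tag{3}$$
Set $a_k=\max_\sigma\lambda_{\max}(A_{k,\sigma})$ and $b_k=\max_\sigma\lambda_{\max}(B_{k,\sigma})$. Let $v_k$ be a unit eigenvector attaining $a_k$, and abbreviate $g_k=g_k(|\rho|)$.

**Theorem 1.** *For all $n\ge1$, $d\ge2$, $\delta\in[0,1]$ and $t>0$,*
$$\mathsf M(n,d,\delta,t)\asymp r.$$
*The rate is attained by $\hat\theta=0$ if $t\le\beta$. Otherwise it is attained by $\hat\theta=tv_k$ with a suitable $k\asymp1\vee(\bar\delta+t^2+d/n)^{-1}$.*

To describe the constant, let $\delta\le1/2$ and consider the scalar model $U=tS+W$ with $W\sim N(0,I_n)$. Define
$$m(y)=\mathbb E[S\mid U=y],\qquad G=G(t)=\mathbb E\|m(U)\|^2,\qquad \kappa=t^2G/d.\tag{4}$$
Thus $G\le n$ counts the labels that are effectively known once the direction $u$ is given. Lemma 7 below shows that $\kappa\to\infty$ exactly when $t/\beta\to\infty$, and $\kappa\to0$ exactly when $t/\beta\to0$.

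**Theorem 2.** *Consider a sequence of parameters with $d\to\infty$ and $\delta\le1/2$. Suppose that $d/(\delta n)\to0$, or $t/\beta\to\infty$, or $t/\beta\to0$. Then*
$$\mathsf M(n,d,\delta,t)\sim\min\{t,\sqrt{d/G}\}.\tag{5}$$

For example, if $1\ll d\ll\delta n$ and $t^2\ll\delta$, then Lemma 7 turns (5) into
$$\mathsf M\sim\min\Big\{t,\ \frac1t\sqrt{\frac{1-\rho^2}{1+\rho^2}\cdot\frac dn}\Big\}.\tag{6}$$
So when $1\ll d\ll\delta n$, the worst case over $t$ is asymptotic to $\big(\frac{1-\rho^2}{1+\rho^2}\frac dn\big)^{1/4}$. This is also the sharp threshold on $t$ for improving on the zero estimator.

Up to passing to subsequences, the only case that Theorem 2 excludes is $t\asymp\sqrt{d/n}$ with $d\gtrsim\delta n$. Formula (5) can fail there: for $\delta=0$, shrinking the sample mean does better. Both theorems are proved in Appendix A.

## 3 Flip probability estimation for a given mean

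For known $\theta$ with $t\le1/\sqrt2$, Zhang and Weinberger placed the minimax error for $\delta$ between $1/\sqrt n$ and $\log(n)/(t^2\sqrt n)$. The next result closes this gap and localizes the rate in $\delta$.

**Theorem 3.** *Let $\theta\neq0$ be known and let $n\ge4$. For every $\delta_0\in(0,1/2]$,*
$$\inf_{\hat\delta}\sup_{\delta\in[\delta_0/2,\delta_0]}\mathbb E|\hat\delta-\delta|\asymp\min\Big\{\delta_0,\ \sqrt{\frac{\delta_0}{n}}\Big(1+\frac{\delta_0}{t^2}\Big)\Big\}.$$
*Over $\delta\in[0,1]$, the minimax error is of order $\min\{1,(1+t^{-2})/\sqrt n\}$.*

The local upper bound uses the ratio $B_{k,1}/A_{k,1}$ for a one-dimensional projection of the data. It needs only a fixed unit vector $v$ with $|\langle v,\theta\rangle|\gtrsim t$, and not the value of $t$. The proof is in Appendix B.

## 4 Mean estimation under an unknown flip probability

By (3), $a_k\approx g_kt^2$ and $b_k\approx g_k^2t^2$. Hence $a_k/\sqrt{b_k}$ estimates $t$, and the unknown $\delta$ cancels. It remains to choose $k$. The algorithm doubles $k$ until the signal is significant and further pooling is no longer useful. Pooling stops being useful when the pooled signal exceeds the noise, or when $b_k/a_k$ shows that the chain has begun to mix.

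Let $\bar k$ be the largest power of two not exceeding $1\vee n/(4d)$. For a penalty function $\operatorname{pen}$ and a large numerical constant $\Lambda$, set
$$\psi_k(D)=\sqrt{\frac D{nk}}+\frac Dn,\qquad D_k=d+\operatorname{pen}\big(\log_2(\bar k/k)\big),\qquad \tau_k=\Lambda\psi_k(D_k).$$

> **Algorithm 1.** For $k=1,2,4,\dots,\bar k$: if $a_k\ge\tau_k$, and either $ka_k\ge1$ or $b_k\le\frac34a_k$, then stop and return
> $$\hat\theta=\frac{a_k}{\sqrt{b_k\vee(a_k/4)}}\,v_k .$$
> If no scale qualifies, return $\hat\theta=0$.

Let $L_1=\log(1+n\bar\delta)$ and $L_2=\log(1+L_1)$. For $i=1,2$ and a large numerical constant $C_0$, define
$$\beta_i=\sqrt{\frac dn}\vee\Big(\frac{\bar\delta(d+L_i)}{n}\Big)^{1/4},\qquad r_i=\begin{cases}t,&t<C_0\beta_i,\\ r,&t\ge C_0\beta_i.\end{cases}$$

**Theorem 4.** *For suitable numerical constants $\Lambda,C_0,C$, the following hold for all $n,d\ge1$, $\delta\in[0,1]$ and $\theta\in\mathbb R^d$.*

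1. *With $\operatorname{pen}(j)=j$, we have $\big(\mathbb E\,\mathsf{loss}(\hat\theta,\theta)^2\big)^{1/2}\le C\big(r_1+e^{-d}\sqrt{d/n}\big)$.*
2. *With $\operatorname{pen}(j)=\log(1+j)$, we have $\mathsf{loss}(\hat\theta,\theta)\le Cr_2$ with probability at least $1-8e^{-4d}$.*

Some additive term is needed in part 1, since zero risk at $\theta=0$ would force $\hat\theta=0$ almost surely. The proof uses the noise only through (D1). It therefore covers independent isotropic sub-Gaussian noise vectors, as considered by Karagulyan and Ndaoud.

An estimator that adapts to small $\delta$ must have loss $O(\sqrt{d/n})$ at $\theta=0$. That requirement alone forces the raised thresholds.

**Theorem 5.** *Let $K\ge1$, and let $\hat\theta$ be any estimator that does not depend on $(\delta,t)$.*

1. *Let $d\ge2$ and suppose that $\mathbb E_0\|\hat\theta\|\le K\sqrt{d/n}$. There is $c_K>0$ such that, for every $\delta$ and every $t\le\beta_1/2$,*
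$$\sup_{\|\theta\|=t}\mathbb E\,\mathsf{loss}(\hat\theta,\theta)\ge c_Kt.$$
2. *Let $n\to\infty$ with $d=o(\log\log n)$, and suppose that $\mathbb P_0(\|\hat\theta\|>K\sqrt{d/n})\le\alpha$. There are $\delta\in[n^{-1/2},1/4]$ and $\theta$ with $t\asymp\beta_2$ and $r=o(t)$ such that*
$$\mathbb P\big(\mathsf{loss}(\hat\theta,\theta)\ge t/2\big)\ge1-\alpha-o(1).$$

**The cost of not knowing $\delta$.** If $d\gtrsim L_i$, then $r_i\asymp r$. So for $d\gtrsim\log\log n$, Algorithm 1 is fully adaptive and locally minimax optimal, with the exponential confidence required by Karagulyan and Ndaoud. For $d\to\infty$ with $d=o(\log\log n)$, Theorem 5 shows that no such procedure exists. In expectation, the dividing line is $d\asymp\log n$. Moreover, by Theorems 1, 4 and 5, $r_1$ is the optimal adaptive risk at every $\delta$ and every $t\ge e^{-d}\sqrt{d/n}$, up to constant factors in the risk and in the location of the threshold. The proofs are in Appendix C.

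## 5 Conclusion and future work

The local minimax rate for the mean in model (1) is now determined both with and without knowledge of the flip probability. Two questions about constants remain open. We have not found the leading constant when $t\asymp\sqrt{d/n}$ and $d\gtrsim\delta n$. We also have not shown that the constant in Theorem 2 can be attained without knowing $\delta$ and $t$.

## Appendix A. Proofs for Section 2

### A.1 Proof of Theorem 1: analysis of the estimator

Let $\Delta_k$ be the largest operator-norm deviation of the four matrices $A_{k,\pm1},B_{k,\pm1}$ from their means.

**Lemma 6.** *There is a random variable $N_k\ge0$ with $a_k\le2t^2+N_k$ such that, for every $D\ge d$, with probability at least $1-e^{-4D}$,*
$$\Delta_k\le C\Big[t^2\sqrt{\tfrac{(k-1)D}{n}}+t\sqrt{\tfrac Dn}+\psi_k(D)\Big],\qquad N_k\le C\psi_k(D).\tag{7}$$

*Proof.* Each of the four matrices has the form $\sum_hw_h\hat\Gamma_h$, with $h\le2(k-1)\le n/2$, $\sum_h|w_h|=1$ and $|w_h|\le1/k$. It can therefore be written as $X^\top QX-\operatorname{tr}(Q)I$ for a symmetric $Q$ with
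$$\|Q\|\le 2/n,\qquad \|Q\|_F^2\le 2/(nk),\qquad |S^\top QS|\le1.$$
Expanding gives
$$(S^\top QS)\theta\theta^\top+\theta(Z^\top QS)^\top+(Z^\top QS)\theta^\top+\big(Z^\top QZ-\operatorname{tr}(Q)I\big).$$
By (D1), $\|Z^\top QS\|\lesssim\sqrt{D/n}$ and the last term has norm $O(\psi_k(D))$, each with probability at least $1-e^{-8D}$.

For $h\ge1$, the products $S_iS_{i+h}$ with $i$ in a fixed residue class modulo $h$ depend on disjoint sets of flips, so they are independent. Apply Hoeffding's inequality to each class and the triangle inequality across classes. This shows that $\sum_i(S_iS_{i+h}-\rho^h)$ has sub-Gaussian norm $O(\sqrt{nh})$. Hence $|S^\top QS-\mathbb ES^\top QS|\lesssim\sqrt{(k-1)D/n}$ with probability at least $1-e^{-8D}$.

Let $N_k$ be the maximum of $\|Z^\top QS\|^2+\|Z^\top QZ-\operatorname{tr}(Q)I\|$ over the four matrices. The expansion gives $a_k\le2t^2+N_k$, and a union bound gives (7). ∎

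Since $0\le g_k(\sigma\rho)\le g_k$, with equality on the right for some $\sigma$, we have
$$|a_k-g_kt^2|\le\Delta_k,\qquad |b_k-g_k^2t^2|\le\Delta_k,\qquad \mathsf{loss}(v_k,u)\le\frac{C\Delta_k}{g_kt^2}.\tag{8}$$
For the last bound, the maximizing sign satisfies $g_k(\sigma\rho)t^2\ge g_kt^2-2\Delta_k$. Thus $\|A_{k,\sigma}-g_k\theta\theta^\top\|\le3\Delta_k$, and (D2) applies.

Bernoulli's inequality and the geometric series give
$$1-k\bar\delta\le g_k\le\frac1{2k\bar\delta},\qquad g_{2k}\ge\frac{g_k}2.\tag{9}$$
Define the *oracle scale* $k_*$ as the smallest power of two such that $g_k\le2/3$, or $kt^2\ge4$, or $k=\bar k$. By (9), minimality, and $\bar k>n/(8d)$,
$$\begin{gathered}g_k\ge\tfrac13\ \text{ and }\ (k-1)t^2\le8\quad\text{for }k\le k_*,\\ 1/k_*\le\max\{3\bar\delta,\ t^2/4,\ 8d/n\},\qquad k_*(\bar\delta+t^2)\le10\ \text{ if }k_*\ge2.\end{gathered}\tag{10}$$

Suppose that $t\ge\beta$, $k\le k_*$ and $1/k\lesssim\bar\delta+t^2+d/n$. Then (7) gives, for every $D\ge d$,
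$$\mathbb P\big(\Delta_k>C(D/d)\,tr\big)\le e^{-4D},\qquad\text{and hence}\qquad \mathbb E\Delta_k^2\lesssim t^2r^2.\tag{11}$$
Taking $k=k_*$ and using (8),
$$\mathbb E\,\mathsf{loss}(tv_{k_*},\theta)^2\lesssim r^2\qquad\text{for }t\ge\beta.\tag{12}$$
For $t\le\beta$, the zero estimator has loss $t\lesssim r$. This proves the upper bound.

### A.2 Proof of Theorem 1: impossibility lower bound

Assume $\delta\le1/2$, and put $\delta_n=\delta\vee n^{-1}$. Let $R=\mathbb ESS^\top=(\rho^{|i-j|})_{i,j}$. Summing geometric series shows that the row sums of $R$ are at most $1/\delta_n$ and that $\|R\|_F^2\asymp n/\delta_n$. If $n\delta\to\infty$, then $\|R\|_F^2\sim n\frac{1+\rho^2}{1-\rho^2}$.

Let $\Sigma(y)=\operatorname{Cov}(S\mid U=y)$. The Jacobian of $m$ is $t\Sigma(y)$. The first claim of the next lemma is the one-dimensional case of an inequality of Ding, Song and Sun (2023).

**Lemma 7.** *For all $y,i,j$ we have $0\le\Sigma_{ij}(y)\le R_{ij}$. Moreover,*
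$$\frac{t^2\|R\|_F^2}{1+t^2/\delta_n}\le G\le n\wedge t^2\|R\|_F^2,\qquad\text{so}\qquad G\asymp n\min\{1,t^2/\delta_n\}.\tag{13}$$

*Proof.* Given $U=y$, the signs form a Markov chain. Its $i$th transition probability from $s$ to $s'$ is proportional to $(1+\rho ss')(1+z_is')$ for some $z_i\in(-1,1)$. Thus $\mathbb E[S_{i+1}\mid S_i,U=y]$ is affine in $S_i$, with slope
$$\frac{\rho(1-z_i^2)}{1-\rho^2z_i^2}\in[0,\rho].$$
For $i\le j$, the entry $\Sigma_{ij}$ is the conditional variance of $S_i$ times $j-i$ such slopes. This proves the first claim.

By (D3), $0\le dG/d(t^2)=\mathbb E\|\Sigma(U)\|_F^2\le\|R\|_F^2$, which gives the upper bound. For the lower bound, apply Cauchy–Schwarz to
$$\mathbb E\langle m(U),RU\rangle=\mathbb E\langle S,RU\rangle=t\|R\|_F^2,$$
and use $\mathbb E\|RU\|^2=\|R\|_F^2+t^2\operatorname{tr}R^3$. ∎

In particular, $r\asymp t\wedge\sqrt{d/G}$.

The likelihood ratio of $X$ with respect to $\mathbb P_0$ is $\mathcal L(Xu)$, where
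$$\mathcal L(y)=\mathbb E_S\,e^{t\langle y,S\rangle-nt^2/2},\qquad\nabla\log\mathcal L=tm.$$
The score for moving $u$ in a direction $e\perp u$ is therefore $t\langle m(Xu),Ze\rangle$. Since $Ze$ is independent of $Xu$, the Fisher information in this direction is $t^2G\|e\|^2$.

Let $p=d-1$, $\epsilon\le1/3$ and $\ell=\epsilon/\sqrt p$. Draw $w\in\mathbb R^p$ with i.i.d. coordinates of density $\ell^{-1}\cos^2(\pi x/2\ell)$ on $[-\ell,\ell]$, and set $u=(\sqrt{1-\|w\|^2},w)$. Each coordinate has prior Fisher information $\pi^2/\ell^2$, and $\|\partial u/\partial w_j\|^2\le1/(1-\epsilon^2)$. By (D4), the conditional differential entropy satisfies
$$\mathrm h(w\mid X)\ge\frac p2\log\frac{2\pi e}{J},\qquad J=\frac{t^2G}{1-\epsilon^2}+\frac{\pi^2p}{\epsilon^2}.$$

Given $\hat\theta$, choose its sign so that its first coordinate is nonnegative. Let $\hat w$ be the projection of the other coordinates of $\hat\theta/t$ onto the ball of radius $\epsilon$. Then $\|\hat\theta-\theta\|\ge t\|\hat w-w\|$. Also $\|\hat\theta+\theta\|\ge t\sqrt{1-\epsilon^2}\ge2\epsilon t\ge t\|\hat w-w\|$. So the Bayes risk is at least $t\mu$, where $\mu=\mathbb E\|\hat w-w\|$.

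Let $\omega_p$ be the volume of the unit ball of $\mathbb R^p$. Comparison with the density proportional to $e^{-p\|x\|/\mu}$ gives
$$\mathrm h(w\mid X)\le\mathrm h(w-\hat w)\le p+\log\big(p!\,\omega_p(\mu/p)^p\big).$$
Combining the two entropy bounds,
$$\mathsf M\ge c_p\Big(\frac{G}{(1-\epsilon^2)p}+\frac{\pi^2}{\epsilon^2t^2}\Big)^{-1/2},\qquad c_p=\frac{\sqrt{2\pi ep}}{e\,(p!\,\omega_p)^{1/p}}.\tag{14}$$
Stirling's formula gives $c_p\to1$, so $\inf_pc_p>0$. Taking $\epsilon=1/3$ yields $\mathsf M\gtrsim t\wedge\sqrt{d/G}\asymp r$. ∎

### A.3 Proof of Theorem 2

By passing to subsequences, we may assume that $\kappa$ converges in $[0,\infty]$. The claim is that $\mathsf M/t\sim1\wedge\kappa^{-1/2}$.

#### Weak signal: $\kappa\to0$

Take $u$ uniform on the sphere, and let $\hat u$ be the direction of $\hat\theta$. By (D3) and the monotonicity of $G$, the divergence of the law of $X$ from $\mathbb P_0$ is at most $t^2G/2=o(d)$ for every $u$. If $X\sim\mathbb P_0$ is independent of $u$, then $|\langle\hat u,u\rangle|>\eta$ has probability at most $2e^{-d\eta^2/2}$. By (D6), $\langle\hat u,u\rangle\to0$ in probability under the true joint law. The loss is at least $t\sqrt{1-\langle\hat u,u\rangle^2}$, so $\mathsf M\sim t$.

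#### Strong signal: $\kappa\to\infty$

The lower bound follows from (14) by letting $\epsilon\to0$ after the limit. For the upper bound we apply a one-step correction to a pilot estimator.

Fix $\gamma\in(0,1/2)$. With a fresh standard Gaussian matrix $Z'$, form
$$X'=\sqrt\gamma X+\sqrt{1-\gamma}\,Z',\qquad X''=\sqrt{1-\gamma}\,X-\sqrt\gamma Z'.$$
These follow model (1) with means $\sqrt\gamma\,\theta$ and $\sqrt{1-\gamma}\,\theta$, the same labels, and independent noises. Apply (12) to $X'$ to obtain a unit vector $\hat u$ for which $c=\langle\hat u,u\rangle$ satisfies $\mathbb E(1-|c|)=O_\gamma(1/\kappa)$.

Put $\tilde t=\sqrt{1-\gamma}\,t$, $y=X''\hat u$ and $P=I-\hat u\hat u^\top$. For an odd map $f:\mathbb R^n\to\mathbb R^n$ and a number $\tilde G>0$, both chosen below, define
$$\hat\theta=t\hat u+\frac{P(X'')^\top f(y)}{\sqrt{1-\gamma}\,\tilde G}.$$
Negating $\hat u$ negates $\hat\theta$, so in the analysis we may assume $c\ge0$. Then $y=c\tilde tS+W$, with $W$ standard Gaussian and independent of $(S,\hat u)$. Moreover,
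$$\hat\theta-\theta\overset d=t(1-c)\hat u+\Big(\frac{\langle S,f(y)\rangle}{\tilde G}-1\Big)P\theta+\frac{\|f(y)\|}{\sqrt{1-\gamma}\,\tilde G}P\xi,$$
where $\xi\sim N(0,I_d)$ is independent of everything else. We will arrange that
$$\mathbb E\big(\langle S,f(y)\rangle/\tilde G-1\big)^2\to0,\qquad \mathbb E\|f(y)\|^2\le(1+o(1))\tilde G.\tag{15}$$
Since $\mathbb E\|P\theta\|^2=O_\gamma(t^2/\kappa)$, Cauchy–Schwarz then gives
$$\mathbb E\,\mathsf{loss}(\hat\theta,\theta)\le o\big(\sqrt{d/G}\big)+(1+o(1))\sqrt{\frac d{(1-\gamma)\tilde G}}.$$
It suffices to obtain (15) with $\tilde G\ge(1-O(\gamma))G$, and then let $\gamma\to0$. After passing to a further subsequence, there are two cases.

*Case 1: $t^2/\delta_n\to\infty$.* Let $k=\lceil1/(t\sqrt{\delta_n})\rceil$, which is eventually at most $n$. Let $f_i(y)$ be the sign of the sum of $y$ over a window of $k$ consecutive indices containing $i$. Then
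$$\mathbb P(f_i(y)\ne S_i)\le(k-1)\delta+\mathbb P(c<1/2)+e^{-k\tilde t^2/8}\to0$$
uniformly in $i$. So (15) holds with $\tilde G=n\ge G$.

*Case 2: $t^2/\delta_n$ is bounded.* Constants below may depend on this bound, but not on $\gamma$. Since $nt^2\ge\kappa d\to\infty$, eventually $\delta_n=\delta$. Let $f$ be the posterior mean in (4) for the amplitude $\tilde t$, and let $\tilde G=G(\tilde t)\asymp nt^2/\delta$. By (D3) and Lemma 7,
$$G-\tilde G\le\gamma t^2\|R\|_F^2\lesssim\gamma G.$$

Lemma 7 also shows that $f$ is $(t/\delta)$-Lipschitz in both $\ell_1$ and $\ell_2$. With $\tilde U=\tilde tS+W$, it follows that
$$\|f(y)-f(\tilde U)\|\le(1-c)t^2\sqrt n/\delta\lesssim(1-c)\tilde G/\sqrt n\le(1-c)\sqrt{\tilde G}.$$
So we may replace $y$ by $\tilde U$ in (15). Now $\mathbb E\|f(\tilde U)\|^2=\mathbb E\langle S,f(\tilde U)\rangle=\tilde G$, and it remains to bound the variance of $T=\langle S,f(\tilde U)\rangle$.

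Given $S$, the Gaussian Poincaré inequality bounds the variance by $nt^2/\delta^2\lesssim n/\delta$. Changing $\ell$ entries of $S$ changes $T$ by at most $2\ell(1+t^2/\delta)\lesssim\ell$. Generate $S$ from a uniform $S_0$ and independent variables $\zeta_i$ taking the values $0,1,-1$ with probabilities $1-2\delta,\delta,\delta$. Set $S_i=S_{i-1}$ if $\zeta_i=0$, and $S_i=\zeta_i$ otherwise.

Resampling $\zeta_i$ changes it with probability at most $4\delta$. Such a change, or a change of $S_0$, affects only the sites before the next nonzero $\zeta$. The number of those sites has second moment $O(\delta^{-2})$. The Efron–Stein inequality gives $\operatorname{Var}(\mathbb E[T\mid S])\lesssim n/\delta+\delta^{-2}\lesssim n/\delta$. Therefore
$$\operatorname{Var}(T)/\tilde G^2\lesssim\delta/(nt^4)\asymp1/(\kappa d)\to0,$$
which proves (15).

#### Critical signal: $\kappa\to\kappa_0\in(0,\infty)$ and $d/(\delta n)\to0$

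By (13), $\epsilon:=t^2/\delta\to0$ and $t^4\|R\|_F^2\sim\kappa_0d$. The ratio $\mathsf M/t$ is at most $1$. It is also nonincreasing in $t$, because the signal can be weakened by adding noise and rescaling. The case $\kappa_0\le1$ therefore follows by letting $\kappa_0\downarrow1$, and we assume $\kappa_0>1$.

The idea is to compare with Gaussian labels, for which the log-likelihood is quadratic in $u$. Take $u$ uniform on the sphere, and define
$$Q=I-(I+t^2R)^{-1},\qquad H=\frac{X^\top QX-\operatorname{tr}(Q)I}{\sqrt d\,\|Q\|_F}.$$
Note that $t^2R/(1+\epsilon)\preceq Q\preceq t^2R$. Also $\|Q\|\le\epsilon$, $\operatorname{tr}Q\le\epsilon n\delta$, and $\|Q\|_F^2\sim\kappa_0d\asymp\epsilon^2n\delta$.

*Step 1: $H$ is close to a spiked GOE matrix.* Expand $X^\top QX$ as in Lemma 6. By the sub-Gaussian bound in that proof, the standard deviation of $S^\top RS$ is
$$O\Big(\sum_h\rho^h\sqrt{nh}\Big)=O(\sqrt n\,\delta^{-3/2})=o(\|R\|_F^2).$$
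Hence $t^2S^\top QS=(\kappa_0+o_P(1))d$. For the cross terms, $t^2\,\mathbb E\|Z^\top QS\|^2\le t^2d\epsilon\,\mathbb ES^\top QS=o(d^2)$. So, in operator norm,
$$H=\sqrt{\kappa_0}\,uu^\top+H_0+o_P(1),\qquad H_0=\frac{Z^\top QZ-\operatorname{tr}(Q)I}{\sqrt d\,\|Q\|_F}.$$

Fix $\eta>0$. Round the eigenvalues of $Q$ down to multiples of $\eta\epsilon$, and then set to zero every level whose multiplicity is less than $\eta^2n\delta$. The removed part $E$ satisfies $\|E\|\le\epsilon$ and
$$\|E\|_F^2\le\eta\epsilon\operatorname{tr}Q+\eta\epsilon^2n\delta\lesssim\eta\|Q\|_F^2.$$
By (D1), it contributes $O(\sqrt\eta+\epsilon)$ to $H_0$ with probability tending to one.

The rest of $H_0$ is a sum $\sum_j\alpha_jW_j$ with at most $1/\eta$ terms and $\sum_j\alpha_j^2=1-O(\sqrt\eta)$. The $W_j$ are independent normalized Wishart matrices as in (D5), each with $\ell/d\to\infty$. By (D5), the ordered eigenvalues of each $W_j$ are uniformly within $o_P(1)$ of those of a GOE matrix. Both ensembles are orthogonally invariant, so using the same eigenvectors couples them within $o_P(1)$ in operator norm. A linear combination of independent GOE matrices is a multiple of a GOE matrix. Letting $\eta\to0$ slowly, $H_0$ is within $o_P(1)$ of a GOE matrix independent of $u$.

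By (D5), the top eigenvector $v$ of $H$ satisfies $\langle v,u\rangle^2\to1-1/\kappa_0$ in probability. In addition, the top two eigenvalues of $X^\top QX$ differ by at least $c_0d$ with probability tending to one, for some $c_0=c_0(\kappa_0)>0$.

The estimator $t\sqrt{1-1/\kappa_0}\,v$ therefore has risk $(1+o(1))t/\sqrt{\kappa_0}$. By rotation invariance, this risk is the same for every $u$. This proves the upper bound.

*Step 2: comparison with Gaussian labels.* If $S$ is replaced by an $N(0,R)$ vector, the likelihood ratio becomes $\tilde{\mathcal L}(Xu)$, where
$$\tilde{\mathcal L}(y)=\det(I+t^2R)^{-1/2}e^{y^\top Qy/2}.$$
Let $x_i\le\epsilon$ be the eigenvalues of $t^2R$. By (D3) and (13), $\mathbb E\log\mathcal L(U)\le\frac14\sum_ix_i^2$. Directly,
$$\mathbb E\log\tilde{\mathcal L}(U)=\frac12\sum_i\big(x_i-\log(1+x_i)\big)\ge\sum_i\Big(\frac{x_i^2}4-\frac{x_i^3}6\Big).$$
So the divergence of the true model from the Gaussian-label model is at most $\epsilon\sum_ix_i^2/6=o(d)$.

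Let $\Pi$ be the true posterior of $u$. Let $\tilde\Pi$ be the Gaussian-label posterior, which has density proportional to $\exp(z^\top X^\top QXz/2)$ on the sphere. The chain rule gives $\mathbb E\,\mathrm{KL}(\Pi\|\tilde\Pi)=o(d)$, with the expectation taken under the true model.

*Step 3: no direction other than $v$ is informative.* Any $\hat\theta$ lies in the span of $v$ and a data-dependent unit vector $a\perp v$. Hence
$$\mathsf{loss}(\hat\theta,\theta)\ge t\big(1-\langle v,u\rangle^2-\langle a,u\rangle^2\big)^{1/2},$$
and it suffices to show that $\langle a,u\rangle\to0$ in probability.

Work on the event that the eigenvalue gap is at least $c_0d$. Under $\tilde\Pi$, the projection $w$ of $u$ onto $v^\perp$ has law proportional to $\phi(w)\,\nu(dw)$. Here $\phi(w)=(1-\|w\|^2)^{-1/2}$, and $\nu$ is a centered Gaussian law with covariance at most $I/(c_0d)$, conditioned on the unit ball. For $F=\{|\langle a,w\rangle|>\eta\}$, (D6) gives $\nu(F)\le2e^{-c_0d\eta^2/2}$.

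Along each ray, the density of $\nu$ decreases and $\phi$ increases. So $\int\phi^{3/2}d\nu$ is at most the corresponding average over the uniform law on the ball, which is at most $d\int_0^1(1-s)^{-3/4}ds=4d$. Since $\phi\ge1$, Hölder's inequality gives
$$\tilde\Pi(F)\le(4d)^{2/3}\nu(F)^{1/3}\le e^{-c_1d}$$
for large $d$, with $c_1=c_1(\kappa_0,\eta)>0$. By (D6), $\Pi(F)\le(\mathrm{KL}(\Pi\|\tilde\Pi)+\log2)/(c_1d)$. The right side tends to zero in mean by Step 2. ∎

## Appendix B. Proof of Theorem 3

**Analysis of the estimator.** The constant estimator has error at most $\delta_0$, which suffices if $n\delta_0<4$. Otherwise, project the data onto $u$, so that $d=1$. Take $k=\lceil1/\delta_0\rceil$ and write $g(\delta)=g_k(1-2\delta)$.

On $[\delta_0/2,\delta_0]$ we have $g\gtrsim1$ and $|g'|=\frac2k\sum_{h=1}^{k-1}h\rho^{h-1}\gtrsim1/\delta_0$. Indeed, if $\delta_0\le1/4$, then $\rho^h\ge1/16$ for $h<k$. If $\delta_0>1/4$, then $k\le4$ and the first term of each sum suffices.

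Let $\hat\delta\in[\delta_0/2,\delta_0]$ minimize $|g(\hat\delta)-B_{k,1}/A_{k,1}|$. If $\Delta_k\le g(\delta)t^2/2$, then $|B_{k,1}/A_{k,1}-g(\delta)|\lesssim\Delta_k/t^2$, and so $|\hat\delta-\delta|\lesssim\delta_0\Delta_k/t^2$. If not, the same bound holds because $|\hat\delta-\delta|\le\delta_0$. Lemma 6 now gives
$$\mathbb E|\hat\delta-\delta|\lesssim\sqrt{\frac{\delta_0}n}\Big(1+\frac{\sqrt{\delta_0}}t+\frac{\delta_0}{t^2}\Big)\lesssim\sqrt{\frac{\delta_0}n}\Big(1+\frac{\delta_0}{t^2}\Big).$$
For the global bound, $A_{2,1}$ has mean $(1-\delta)t^2$. Apply Lemma 6 to $1-A_{2,1}/t^2$, truncated to $[0,1]$.

**Impossibility lower bound.** The vector $U=Xu$ is sufficient for $\delta$. We show that its Fisher information satisfies
$$\mathcal I(\delta)\lesssim\frac n\delta\min\{1,t^4/\delta^2\}\qquad\text{for }0<\delta\le1/2.\tag{16}$$
Revealing $S$ gives $\mathcal I\le2n/\delta$. We may therefore assume $t^2\le\delta/2$.

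Let $p_i=\mathbb E[S_i\mid U_1,\dots,U_{i-1}]$ and $y_i=\tanh(tU_i)$. Given the past, $U_i$ has density $1+p_iy_i$ with respect to $\nu=\frac12N(t,1)+\frac12N(-t,1)$. The filter obeys
$$p_1=0,\qquad p_{i+1}=\rho f_i,\qquad f_i=\frac{p_i+y_i}{1+p_iy_i}.$$
Put $\chi=\mathbb E_\nu\frac{y^2}{1-y^2}=(e^{4t^2}-1)/4\lesssim t^2$. Write $\mathbb E_i$ for expectation given $U_1,\dots,U_{i-1}$. By the symmetry of $\nu$,
$$\mathbb E_i\frac{y_i^2}{(1+p_iy_i)^2}=\mathbb E_\nu\frac{y^2}{1-p_i^2y^2}\le\chi,$$
$$\mathbb E_i\frac{(1-y_i^2)^2}{(1+p_iy_i)^4}=\mathbb E_\nu\frac{(1-y^2)^2(1+3p_i^2y^2)}{(1-p_i^2y^2)^3}\le1+4\chi=e^{4t^2}.$$

The difference $f_i-p_i=y_i(1-p_i^2)/(1+p_iy_i)$ has conditional mean zero. So $\mathbb Ef_i^2\le\rho^2\,\mathbb Ef_{i-1}^2+\chi$, which gives $\mathbb Ef_i^2\lesssim t^2/\delta$. Differentiating the filter in $\rho$,
$$\dot p_{i+1}=f_i+\rho\,\frac{1-y_i^2}{(1+p_iy_i)^2}\,\dot p_i,\qquad\text{so}\qquad\|\dot p_{i+1}\|_{L^2}\le\|f_i\|_{L^2}+\rho e^{2t^2}\|\dot p_i\|_{L^2}.$$
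Since $\rho e^{2t^2}\le e^{-\delta}$, we obtain $\mathbb E\dot p_i^2\lesssim t^2/\delta^3$.

The score for $\rho$ is the martingale $\sum_i\dot p_iy_i/(1+p_iy_i)$. Hence $\mathcal I\le4\chi\sum_i\mathbb E\dot p_i^2\lesssim nt^4/\delta^3$, which proves (16).

For $s\le\delta_0/2$, the Hellinger distance between the laws at $\delta_0$ and $\delta_0-s$ is at most $s\sup_{[\delta_0/2,\delta_0]}\sqrt{\mathcal I}$. Take $s$ to be a small multiple of the claimed rate and apply Le Cam's two-point method. The global lower bound is the case $\delta_0=1/2$. ∎

## Appendix C. Proofs for Section 4

### C.1 Proof of Theorem 4: analysis of Algorithm 1

Write $j(k)=\log_2(\bar k/k)$. For both penalties, $\sum_ke^{-4D_k}\le2e^{-4d}$. Since $\bar k>n/(8d)$, we also have $\psi_k(d)\le4\cdot2^{j(k)/2}d/n$.

Note that $t\sqrt{D_k/n}\le(t^2\vee\tau_k)/\sqrt\Lambda$. For large $\Lambda\ge8$, Lemma 6 therefore gives
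$$\begin{gathered}\mathbb P(N_k>\tau_k/2)\le e^{-4D_k}\quad\text{for all }k,\\ \mathbb P\Big(\Delta_k>\frac{t^2\vee\tau_k}{100}\Big)\le e^{-4D_k}\quad\text{for }k\le k_*.\end{gathered}\tag{17}$$

**Step 1: a bound valid for every signal.** Let $V=\sum_kN_k\mathbf 1\{N_k>\tau_k/2\}$. If the algorithm stops at $k$, then $\|\hat\theta\|^2\le4a_k$ and $\tau_k\le a_k\le2t^2+N_k$. So either $a_k\le4t^2$ or $a_k\le2t^2+V$. In all cases,
$$\mathsf{loss}(\hat\theta,\theta)\le5t+2\sqrt V.\tag{18}$$
By (17), $\mathbb P(V\ne0)\le2e^{-4d}$. For $\operatorname{pen}(j)=j$, Cauchy–Schwarz and $\mathbb EN_k^2\lesssim\psi_k(d)^2$ give
$$\mathbb EV\lesssim\frac dn\sum_{j\ge0}2^{j/2}e^{-2(d+j)}\lesssim e^{-2d}\,\frac dn.$$
This proves part $i$ of the theorem for $t<C_0\beta_i$. From now on, assume $t\ge C_0\beta_i$.

**Step 2: the signal is significant at the oracle scale.** We claim that $t^2\ge4\tau_{k_*}$ if $C_0$ is large. Let $j=j(k_*)$. If $j=0$, then $\tau_{k_*}\le4\Lambda d/n$ and the claim is clear.

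If $j\ge1$, then $D_{k_*}\le2^jd\le n/(4k_*)$, so $\tau_{k_*}\le2\Lambda\sqrt{D_{k_*}/(nk_*)}$. By the definition of $k_*$, one of the following cases holds.

- If $1/k_*\le3\bar\delta$, then $2^j\le n\bar\delta$. Thus $\operatorname{pen}(j)\le2L_i$ and $\tau_{k_*}\le5\Lambda\beta_i^2$.
- If $1/k_*\le t^2/4$, then $2^j\le x:=nt^2/d$. Thus $\tau_{k_*}\le\Lambda t^2\sqrt{(1+\log_2x)/x}$, where $x\ge C_0^2$.

The claim follows in both cases.

**Step 3: the selected scale.** Let $\mathcal E$ be the event that $\Delta_k\le(t^2\vee\tau_k)/100$ for all scales $k\le k_*$, and work on $\mathcal E$. By (8) and (10), $a_{k_*}\ge0.32t^2\ge\tau_{k_*}$. The second stopping condition also holds at $k_*$:

- If $k_*t^2\ge4$, then $k_*a_{k_*}\ge1$.
- If $k_*=\bar k$, then $k_*a_{k_*}\ge\Lambda\bar kd/n\ge1$.
- If $g=g_{k_*}\in[1/3,2/3]$, then $b_{k_*}-\frac34a_{k_*}\le\big(g(g-\frac34)+0.0175\big)t^2<0$.

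The algorithm therefore stops at some $\hat k\le k_*$. At that scale,
$$\tau_{\hat k}\le a_{\hat k}\le t^2+(t^2\vee\tau_{\hat k})/100,$$
which implies $\Delta_{\hat k}\le t^2/99$.

If $\hat ka_{\hat k}\ge1$, then $\hat k\ge1/(2t^2)$. If instead $b_{\hat k}\le\frac34a_{\hat k}$, then $g_{\hat k}(g_{\hat k}-\frac34)\le0.018$. This forces $g_{\hat k}\le4/5$, and so $\hat k\bar\delta\ge1/5$ by (9). In either case, $\hat k$ belongs to the deterministic set of scales
$$\mathcal J=\{k\le k_*:\ 1/k\le5(\bar\delta+t^2)\}.$$
By (10), $\mathcal J$ has at most six elements. This is why no logarithm appears above the threshold.

**Step 4: the loss.** On $\mathcal E$ we have $g_{\hat k}\ge1/3$ and $\Delta_{\hat k}\le t^2/99$. By (8), $b_{\hat k}\ge a_{\hat k}/4$ and $|a_{\hat k}/\sqrt{b_{\hat k}}-t|\lesssim\Delta_{\hat k}/t$. Together with the last bound in (8), this gives
$$\mathsf{loss}(\hat\theta,\theta)\lesssim\max_{k\in\mathcal J}\Delta_k/t\qquad\text{on }\mathcal E.$$
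By (11), the right side has second moment $O(r^2)$, and it is $O(r)$ with probability at least $1-6e^{-4d}$. Since $\mathbb P(\mathcal E^c)\le2e^{-4d}$, part 2 follows.

For part 1, by (18) it remains to show that $t^2\,\mathbb P(\mathcal E^c)\lesssim d/n$. By (17),
$$\mathbb P(\mathcal E^c)\le2e^{-4j(k_*)}\le2k_*/\bar k\le16k_*d/n.$$
If $t\le2$, then $k_*t^2\le12$ by (10), and we are done. If $t>2$, then $k_*=1$. Apply Lemma 6 with $D=nt^2/\Lambda$, which is at least $d$ by Step 2. For large $\Lambda$, this gives $\mathbb P(\mathcal E^c)\le e^{-4nt^2/\Lambda}$, so $t^2\,\mathbb P(\mathcal E^c)\le\Lambda/n$. ∎

### C.2 Proof of Theorem 5: impossibility lower bounds

Fix a direction $u$. Let $\mathcal L_{t,\delta}$ be the likelihood ratio of the model with parameters $(tu,\delta)$ with respect to $\mathbb P_0$. The next lemma rests on a special case of the bound of León and Perron (2004), whose short proof we include.

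**Lemma 8.** *For $\delta,\delta'\in(0,1/2]$,*
$$\mathbb E_0[\mathcal L_{t,\delta}\mathcal L_{t',\delta'}]\le\exp\Big(\frac{nt^2t'^2}{2(\delta\vee\delta')}\Big).$$

*Proof.* The left side equals $\mathbb E\exp(s\sum_iS_iS_i')$, where $s=tt'$ and $S,S'$ are independent chains. The products $S_iS_i'$ form a symmetric chain with flip probability $q=\delta+\delta'-2\delta\delta'\in[\delta\vee\delta',1/2]$. The expectation is at most $\cosh(s)\,\mu(s)^{n-1}$, where
$$\mu(s)=(1-q)\cosh s+\sqrt{(1-q)^2\sinh^2s+q^2}$$
is the norm of the symmetric transfer matrix. We have $\mu(0)=1$ and
$$(\log\mu)'(s)=\frac{(1-q)\sinh s}{\sqrt{(1-q)^2\sinh^2s+q^2}}\le\frac{\tanh s}q\le\frac sq.$$
Thus both $\mu(s)$ and $\cosh s$ are at most $e^{s^2/(2q)}$. ∎

*Proof of part 1.* Negating every second sample preserves $\mathbb P_0$, so we may assume $\delta\le1/2$. Let $C_K$ be a large constant. If $t\le C_K\beta$, then Theorem 1 gives the claim.

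Otherwise, put $x=n\delta/d$. Since $L_1\le d+\log(1+x)$, the inequalities $C_K\beta<t\le\beta_1/2$ imply
$$C_K^4\,d<\frac{nt^4}\delta\le\frac{2d+\log(1+x)}{16}.$$
For large $C_K$, this forces $x\ge(8K)^8$ and $\log(1+x)\ge2d$. Consequently $nt^4/\delta\le\frac14\log x$, and Lemma 8 gives $\mathbb E_0\mathcal L_{t,\delta}^2\le x^{1/8}$.

Let $F=\{\|\hat\theta\|\ge t/2\}$. Since $t\ge x^{1/4}\sqrt{d/n}$, Markov's inequality gives $\mathbb P_0(F)\le2Kx^{-1/4}$. By Cauchy–Schwarz, under $(tu,\delta)$,
$$\mathbb P(F)\le(2Kx^{-1/8})^{1/2}\le1/2.$$
The loss is at least $t/2$ outside $F$, so the risk is at least $t/4$. ∎

*Proof of part 2.* Let $J=\lfloor\frac12\log_4n\rfloor$. For $j\in[J]$, set $\delta_j=4^{-j}$ and $t_j^4=\delta_j\log(J)/n$. Since $\log J\sim\log\log n\gg d$ and $\delta_j\ge n^{-1/2}$, each pair satisfies $t_j\asymp\beta_2$, $t_j/\beta\to\infty$ and $r=o(t_j)$.

By Lemma 8 and convexity,
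$$\mathbb E_0[\mathcal L_{t_i,\delta_i}\mathcal L_{t_j,\delta_j}]-1\le\exp\big(\tfrac12\,2^{-|i-j|}\log J\big)-1\le2^{-|i-j|}\sqrt J.$$
The uniform mixture of these $J$ models thus has $\chi^2$-divergence at most $3/\sqrt J\to0$ from $\mathbb P_0$. So under at least one of the models, $\|\hat\theta\|\le K\sqrt{d/n}$ with probability at least $1-\alpha-o(1)$. On that event the loss is at least $t_j-K\sqrt{d/n}$, which exceeds $t_j/2$ for large $n$. ∎

## Appendix D. Useful results

**(D1) Linear and quadratic forms.** For a fixed symmetric $Q$, a fixed $x\in\mathbb R^n$ and $D\ge d$, each of the bounds
$$\|Z^\top x\|\le C\sqrt D\,\|x\|,\qquad \|Z^\top QZ-\operatorname{tr}(Q)I\|\le C\big(\sqrt D\,\|Q\|_F+D\|Q\|\big)$$
holds with probability at least $1-e^{-8D}$. They follow from the Hoeffding and Hanson–Wright inequalities applied to $Zv$, with $v$ ranging over a $1/4$-net of the sphere (Vershynin, 2018).

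**(D2) Davis–Kahan.** Let $A$ be symmetric with top unit eigenvector $v$, let $u$ be a unit vector, and let $\alpha>0$. Then $\mathsf{loss}(v,u)\le C\|A-\alpha uu^\top\|/\alpha$ (Vershynin, 2018).

**(D3) Gaussian channel identities.** In the scalar model $U=tS+W$,
$$\mathbb E\log\mathcal L(U)=\frac12\int_0^{t^2}G(\sqrt s)\,ds,\qquad\frac{dG}{d(t^2)}=\mathbb E\|\operatorname{Cov}(S\mid U)\|_F^2.$$
See Guo, Shamai and Verdú (2005), and Payaró and Palomar (2009).

**(D4) Efroimovich's inequality.** Consider a smooth model with parameter $w\in\mathbb R^p$, and a prior density whose square root lies in $H^1(\mathbb R^p)$. Suppose that the trace of the prior Fisher information plus the expected trace of the model Fisher information is at most $pJ$. Then $\mathrm h(w\mid X)\ge\frac p2\log(2\pi e/J)$ (see Aras et al., 2019).

**(D5) Random matrices.** Let $Y$ be an $\ell\times d$ standard Gaussian matrix, with $d\to\infty$ and $\ell/d\to\infty$. The empirical spectral law of $(Y^\top Y-\ell I)/\sqrt{d\ell}$ converges to the semicircle law on $[-2,2]$ (Bai and Yin, 1988). Its norm is at most $2+o_P(1)$, by Gordon's bounds on the singular values of $Y$ (Vershynin, 2018). The same two facts hold for a GOE matrix $W$ with off-diagonal variance $1/d$.

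For fixed $\kappa_0>1$ and an independent unit vector $u$, the top two eigenvalues of $W+\sqrt{\kappa_0}\,uu^\top$ converge in probability to $\sqrt{\kappa_0}+1/\sqrt{\kappa_0}$ and $2$. The top eigenvector has squared overlap with $u$ converging to $1-1/\kappa_0$ (Benaych-Georges and Nadakuditi, 2011).

**(D6) Entropy and concentration.** For probability measures $P,Q$ and an event $F$, data processing gives
$$P(F)\le\frac{\mathrm{KL}(P\|Q)+\log2}{\log(1/Q(F))}.$$
If $\nu$ is symmetric and $b$-strongly log-concave, then $\nu(|\langle a,w\rangle|>\eta)\le2e^{-b\eta^2/2}$ for every unit vector $a$ (Ledoux, 2001).
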